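\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\ve}{\varepsilon}
\begin{document}

\begin{center}
{\Large\bf Integer charges and minimal projectors\\[4pt] for the fuzzy sphere}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Vector bundles on the fuzzy sphere are described by projectors, and the Chern number of the monopole projectors is known to become an integer in the classical limit $N\to\infty$. We extend this to arbitrary projectors, with a sharp error at finite $N$. The Chern number approaches an integer whenever the Dirichlet energy is $o(\sqrt N)$, and this rate is optimal. Below a sharp Lipschitz threshold the integer is the degree of a holomorphic bundle built from the projector. We find the least Lipschitz constant for every rank and charge, show that the monopoles attain it, and determine when they are the only minimizers. We also prove an exact Bogomolny bound with its equality cases, and compute the classical limit of the energy in each charge sector.
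\end{abstract}

\section{Introduction}

A vector bundle with a connection can be encoded in a matrix valued projector $p$, whose curvature is $p\,dp\,dp$. This description uses only the algebra of functions, so it survives when the sphere is replaced by the fuzzy sphere \cite{madore}, the algebra of matrices of size $M=N+1$. Starting from Landi's classical projectors \cite{landi}, Valtancoli \cite{valt} wrote down fuzzy monopole projectors $P_n$ and checked that their curvature integral $c(P_n)$ tends to $n$ as $N\to\infty$. He asked what remains of this integrality at finite $N$.

For the rotation invariant projectors much is known. The charge is the difference between the two sizes of the rectangular matrices that represent sections \cite{gkp}, and it can be written as an index \cite{bbvy}. Ginsparg--Wilson indices for gauge fields were developed in \cite{aoki}. In the derivation calculus, on the other hand, the curvature integral is not an integer at finite $N$ \cite{grs}. The invariant construction extends to other coadjoint orbits \cite{hawkins,csw}, and Rieffel \cite{rieffel} used Lipschitz seminorms to make precise the convergence of the fuzzy monopole modules to the classical ones.

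In this paper we treat \emph{all} projectors, of any matrix size and without any symmetry. We attach an integer rank $r$ and an integer charge $q$ to every projector whose Lipschitz constant $\|dP\|$ is below its a priori bound $M/2$. With $E(P)$ the Dirichlet energy, the results are as follows.
\begin{enumerate}
\item The curvature spectrum of $P$ dominates that of an explicit direct sum of model projectors. If $\|dP\|^2<N$, then $P$ defines a holomorphic bundle on $\C P^1$ of rank $r$ and degree $q$. The threshold is sharp (Theorem \ref{major}).
\item Sums of monopoles minimize $\|dP\|$ in every sector of positive rank, and minimize the quadratic curvature action under a mild condition. The monopole $P_n$ is the only minimizer in its sector exactly when $n\ge -M/2$ (Theorem \ref{minimal}).
\item The charge is an explicit series in the curvature, with first term $c(P)$, and $|c(P)-q|\le 8E(P)^2/M$. Thus $c$ is asymptotically an integer if $E=o(\sqrt N)$, and this fails at order $\sqrt N$ (Theorem \ref{chern}).
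\item If $|q|\le M$ then $E(P)\ge |q|(1-|q|/M)$, with a full description of equality (Theorem \ref{bogo}).
\item In the classical limit the energy in the sector $q$ becomes $E(p)+|q-c(p)|$ (Theorem \ref{limit}).
\end{enumerate}

Several ingredients come from earlier work. The matrix $\sigma\cdot X+\frac12$ that we use is the variable of Steinacker's matrix model \cite{stein}, where its eigenvalue multiplicities and its size label the rank and the monopole number. Half its signature is a version of the Bott index \cite{hl}. The first result is modelled on the Atiyah--Bott bound for curvature in terms of holomorphic type \cite{ab}. For scalar solitons, the minimum in the fourth result was stated by Vaidya \cite{vaidya}, on the basis of the rank one case \cite{sv} and of computations with coherent states. Its planar analogue is in \cite{ghs}, and a Bogomolny bound for a different fuzzy action is in \cite{bbvy}. A related extremal property of highest weight states, for Husimi functions, is proved in \cite{abreu}.

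\section{Fuzzy sphere and admissible projectors}

Let $\cF_N$ be the space of states of two oscillators $a_0,a_1$ with number operator $\hat N=N\ge1$. It has dimension $M=N+1$ and carries the spin $j=N/2$ generators $L_a=\frac12a^\dagger\sigma_a a$. A projector over the fuzzy sphere is an orthogonal projection $P$ on $\cF_N\otimes\C^k$, for some $k$. Operators that act only on $\C^k$ are called constant.

We tensor with a spinor space $\C^2$. As in \cite{valt}, the differential is the commutator with the Dirac operator, and as chirality we take the involution of \cite{wat}:
\begin{equation}
dP=\sigma_a[L_a,P],\qquad \Gamma=\frac{2\,\sigma\cdot L+1}{M},\qquad \Gamma^2=1 .
\end{equation}
From the curvature $F=P\,dP\,dP$ we form the Chern number, the energy and the quadratic action:
\begin{equation}
c(P)=\frac1M\Tr \Gamma F,\qquad E(P)=-\frac1M\Tr F,\qquad Y(P)=\frac1M\Tr F^2 .
\end{equation}
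Here $c$ is the curvature integral of \cite{valt}, with the normalized area integral replaced by $M^{-1}\Tr$. The symbol $\|\cdot\|$ denotes the operator norm.

Put $B=(1-P)\,\sigma\cdot L\,P$. Then $dP=B-B^\dagger$ and $F=-B^\dagger B$, so that
\begin{equation}
E(P)=\frac1M\sum_a\Tr\,[L_a,P]^\dagger[L_a,P],
\end{equation}
where the last trace does not include the spinors. Since $F\le0$, using the chirality $\sigma\cdot L/\sqrt{j(j+1)}$ of \cite{valt} instead of $\Gamma$ changes $c$ only by $O(E/N)$.

Let $W$ be the range of $P$, $m=\dim W$, and $X_a=PL_aP$. On $W\otimes\C^2$ define
\begin{equation}
T=P\,\frac{1+\Gamma}{2}\,P=\frac{\sigma\cdot X+j+1}{M},\qquad 0\le T\le1 .
\end{equation}
Our arguments rest on two identities. From $B=\frac M2(1-P)\Gamma P$ and $\Gamma^2=1$ we get
\begin{equation}
F=-M^2\,T(1-T)=\Big(\sigma\cdot X+\frac12\Big)^2-\frac{M^2}{4}. \label{FT}
\end{equation}
In particular $Y$ is the Yang--Mills action of \cite{stein}, evaluated on $X_a$. Next, write $\Tr_V$ for the trace of the compression to a subspace $V$. The Pauli matrices are traceless, so for every subspace $W'\subset W$
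\begin{equation}
\Tr_{W'\otimes\C^2}T=\Big(1+\frac1M\Big)\dim W' . \label{partial}
\end{equation}

Let $u_1\ge\dots\ge u_{2m}$ be the eigenvalues of $U=\min(T,1-T)$, and set $h(u)=u(1-u)$. By (\ref{FT}),
\begin{equation}
\|dP\|^2=M^2h(u_1),\qquad E=M\sum_i h(u_i),\qquad Y=M^3\sum_i h(u_i)^2 . \label{spec}
\end{equation}
Hence $\|dP\|\le M/2$ for every projector. We call $P$ \emph{admissible} if $\|dP\|<M/2$, that is, if $\frac12$ is not an eigenvalue of $T$. Let then $K\subset W\otimes\C^2$ be the spectral subspace on which $T<\frac12$. We define the rank and the charge by
\begin{equation}
r=m-\dim K,\qquad q=m-rM .
\end{equation}
These integers are additive under direct sums and constant along paths of admissible projectors, and $|r|\le m$. The admissible projectors with given $(r,q)$ and arbitrary $k$ form a \emph{sector}. Since $\dim K^\perp=m+r$, eq. (\ref{partial}) with $W'=W$ gives
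\begin{equation}
\frac qM=\Tr T-\dim K^\perp=\Tr_KU-\Tr_{K^\perp}U . \label{sumrule}
\end{equation}

\section{The projectors for monopoles and point charges}

Let $b\ge1$, $J=(b-1)/2$, and let $J_a$ be the generators on $\cF_{b-1}$. The linear maps $\cF_{b-1}\to\cF_N$ contain each spin $s=|J-j|,\dots,J+j$ once. Arrange an orthonormal basis of the spin $s$ part in a column. By Schur's lemma a multiple of this column is an isometry $\psi:\cF_{b-1}\to\cF_N\otimes\C^{2s+1}$, and by the Wigner--Eckart theorem $\psi^\dagger L_a\psi=\kappa J_a$.

To find $\kappa$, consider any isometry $\iota$ from a sum of copies of $\cF_{b-1}$, of total dimension $m$, such that $\iota^\dagger L_a\iota=\kappa J_a$. Expanding the square gives
\begin{equation}
\frac1m\sum_a\Tr\,(L_a\iota-\iota J_a)^\dagger(L_a\iota-\iota J_a)=j(j+1)+(1-2\kappa)J(J+1). \label{casimir}
\end{equation}
The left side is the mean value of the Casimir operator on $\iota$, which is $s(s+1)$ for $\iota=\psi$. Therefore
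\begin{equation}
\kappa=\frac jJ,\quad \frac{j+1}{J+1},\quad -\frac{j}{J+1}
\qquad\mbox{for}\qquad s=J-j,\quad j-J,\quad J+j , \label{kappa}
\end{equation}
respectively. For $J=0$ the value of $\kappa$ is immaterial.

In the first two cases put $n=b-M\ge-N$. Up to a common factor, the components of $\psi=\psi_n$ are
\begin{equation}
\binom nl^{1/2}a_0^{\,n-l}a_1^{\,l}\quad(n\ge0),\qquad
\binom{|n|}l^{1/2}(a_0^\dagger)^{|n|-l}(a_1^\dagger)^l\quad(n<0),
\end{equation}
and $P_n=\psi_n\psi_n^\dagger$ are the monopole and antimonopole projectors of \cite{valt}. In the third case we write $R_b=\psi\psi^\dagger$. We also need the cap $C_n$, $0\le n\le N$, which projects $\cF_N$ onto the $n$ highest eigenstates of $L_3$. The point charge $C_1$ has $X=(0,0,j)$.

We define the \emph{model} of type $(\rho,b)$ to be $P_{b-M}$ if $\rho=1$, the sum of $b$ copies of $C_1$ if $\rho=0$, and $R_b$ if $\rho=-1$. To each type we attach the numbers
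\begin{equation}
n=b-\rho M,\qquad
\ell=\begin{cases}b-\rho,&n\ge0,\\ b+\rho,&n<0,\end{cases}
\qquad \ve=\frac{|n|}{M\ell}. \label{type}
\end{equation}
The eigenvalues of $\sigma_aJ_a$ are $J$ and $-J-1$, with multiplicities $b+1$ and $b-1$. Together with (\ref{kappa}) this gives the spectrum of $T$ for every model. If $n\ge0$, it consists of $\ell$ eigenvalues $\ve$, the others being $1$. If $n<0$, it consists of $\ell$ eigenvalues $1-\ve$, the others being $0$. So a model with $\ve<\frac12$ is admissible and has $(r,q)=(\rho,n)$. Note that $\ve\ge1/M$ whenever $\rho\le0$.

For $P_n$ we write $\ve=\ve_n$. This is always below $\frac12$, and it increases with $|n|$ for each sign of $n$. We obtain the exact values
\begin{equation}
c(P_n)=n(1-\ve_n)(1-2\ve_n),\qquad E(P_n)=|n|(1-\ve_n), \label{cPn}
\end{equation}
\begin{equation}
\|dP_n\|^2=\begin{cases}\dfrac{nN(N+n+1)}{(N+n)^2},&n\ge0,\\[10pt]
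\dfrac{|n|(N+2)(N+n+1)}{(N+n+2)^2},&-N\le n<0 .\end{cases} \label{lip}
\end{equation}

For a cap with $1\le n\le N$, only $L_-$ contributes to $B$, through one matrix element. By (\ref{FT}), $T$ has exactly one eigenvalue in $(0,1)$, and by (\ref{partial}) it equals $n/M$. Thus
\begin{equation}
E(C_n)=n\Big(1-\frac nM\Big),\qquad c(C_n)=n-\frac{n^2}{M}\Big(3-\frac{2n}M\Big), \label{cap}
\end{equation}
and $(r,q)=(0,n)$ if $n<M/2$.

\section{The holomorphic bundle of a projector}

Let $P\ne0$ be admissible. The two spinor components of a vector of $K\subset W\otimes\C^2$ define two linear maps $A_0,A_1:K\to W$ without common kernel. We use two classical facts on pairs of linear maps.

The first is Kronecker's theorem \cite{gant}. There are decompositions $K=\bigoplus K_\alpha$ and $W=\bigoplus W_\alpha$, in general not orthogonal, with $A_iK_\alpha\subset W_\alpha$ and
\begin{equation}
\dim W_\alpha=b_\alpha,\qquad \dim K_\alpha=b_\alpha-\rho_\alpha,\qquad \rho_\alpha\in\{1,0,-1\}.
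\end{equation}
On a block with $\rho_\alpha=1$, the maps are equivalent to multiplication by the two variables, from binary forms of degree $b_\alpha-2$ to those of degree $b_\alpha-1$. Here $b_\alpha\ge1$ because there is no common kernel. We call the types $(\rho_\alpha,b_\alpha)$ of the indecomposable blocks the \emph{Kronecker list} of $P$.

For $r\neq0$, the \emph{balanced list} consists of $|r|$ types with $\rho=\operatorname{sgn}r$, whose sizes $b$ add up to $m$ and differ by at most one. The second fact is that the pairs of maps $K\to W$ with this Kronecker list are dense among all pairs \cite{de}. For $r=0$ we define the balanced list to be the single type $(0,m)$.

Pairs of maps correspond in a standard way to sheaves on $\C P^1$ (see e.g. \cite{mai}). We call $P$ \emph{regular} if $z_0A_0+z_1A_1$ is injective for all $z\ne0$, and then define the holomorphic vector bundle
\begin{equation}
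\mathcal V(P)=\operatorname{coker}\big(z_0A_0+z_1A_1:\ K\otimes\cO(-N-1)\to W\otimes\cO(-N)\big).
\end{equation}
A block with $\rho_\alpha\le0$ fails to be injective at some point. A block with $\rho_\alpha=1$ is injective everywhere, and its cokernel is a line bundle of degree $b_\alpha-1-N=n_\alpha$. So $P$ is regular exactly when all $\rho_\alpha=1$, and in that case
\begin{equation}
\mathcal V(P)=\bigoplus_{\alpha=1}^r\cO(n_\alpha),\qquad \deg\mathcal V(P)=q .
\end{equation}

\begin{theorem}\label{major}
Let $P\neq0$ be admissible, and let $P'$ be the direct sum of the models in its Kronecker list, or of those in its balanced list. Then $P'$ lies in the same sector as $P$, and
\begin{equation}
\sum_{i\le l}u_i(P)\ \ge\ \sum_{i\le l}u_i(P')\qquad (1\le l\le 2m). \label{maj}
\end{equation}
Every projector with $\|dP\|^2<N$ is admissible and regular, and each summand $\cO(n_\alpha)$ of $\mathcal V(P)$ satisfies $\|dP_{n_\alpha}\|\le\|dP\|$. The constant $N$ cannot be increased.
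\end{theorem}

\begin{proof}
Both lists have the following property. For each subset $I$ of the list there are subspaces $W_I\subset W$ and $K_I\subset K\cap(W_I\otimes\C^2)$ with
\begin{equation}
\dim W_I=\sum_Ib_\alpha,\qquad \dim K_I=\sum_I(b_\alpha-\rho_\alpha).
\end{equation}
This is clear for the Kronecker list, and for the balanced list if $r=0$. If $r\ne0$, approximate $(A_0,A_1)$ by pairs whose Kronecker list is balanced. Each of them has subspaces of these dimensions with $A_iK_I\subset W_I$, and we pass to the limit by compactness of the Grassmannians.

Fix $I$, and split it into $I_+$, where $n_\alpha\ge0$, and $I_-$, where $n_\alpha<0$. Since $1-T\ge0$, eq. (\ref{partial}) gives $\Tr_{K_{I_+}}(1-T)\le(1-1/M)\sum_{I_+}b_\alpha$. On $K$ we have $U=T$, so
\begin{equation}
\dim K_{I_+}=\sum_{I_+}\ell_\alpha,\qquad \Tr_{K_{I_+}}U\ \ge\ \frac1M\sum_{I_+}n_\alpha .
\end{equation}
Next let $I'$ be the complement of $I_-$ in the whole list, and let $W''$ be the orthogonal complement of $W_{I'}$ in $W$. The space $W''\otimes\C^2$ has dimension $2\sum_{I_-}b_\alpha$. It is orthogonal to $K_{I'}$, which has codimension $\sum_{I_-}(b_\alpha-\rho_\alpha)$ in $K$. Hence it contains a subspace $K''\subset K^\perp$ of dimension $\sum_{I_-}(b_\alpha+\rho_\alpha)$. Since $T\ge0$, eq. (\ref{partial}) gives $\Tr_{K''}T\le(1+1/M)\sum_{I_-}b_\alpha$. On $K^\perp$ we have $U=1-T$, so
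\begin{equation}
\dim K''=\sum_{I_-}\ell_\alpha,\qquad \Tr_{K''}U\ \ge\ \frac1M\sum_{I_-}|n_\alpha| .
\end{equation}

By Ky Fan's principle \cite{bhatia}, $\Sigma(l)=u_1+\dots+u_l$ is the largest trace of $U$ on a subspace of dimension $l$. Applying this to the orthogonal sum $K_{I_+}\oplus K''$ yields
\begin{equation}
\Sigma\Big(\sum_I\ell_\alpha\Big)\ \ge\ \sum_I\ell_\alpha\ve_\alpha . \label{corner}
\end{equation}
Now list the $\ve_\alpha$ in decreasing order, each repeated $\ell_\alpha$ times, and complete with zeros. The partial sums of this sequence form a piecewise linear function, which lies below $\Sigma$ at its corners by (\ref{corner}). As $\Sigma$ is concave and nondecreasing, it lies below $\Sigma$ everywhere. In particular all $\ve_\alpha\le u_1<\frac12$. By Section 3, $P'$ is then in the sector of $P$ and the sequence is $u_i(P')$. This proves (\ref{maj}).

Finally, $N=M^2h(1/M)\le M^2/4$. So $\|dP\|^2<N$ implies that $P$ is admissible and that all $\ve_\alpha\le u_1<1/M$, which excludes $\rho_\alpha\le0$. The projector $C_1$ has $\|dC_1\|^2=N$, and it is not regular (for $N=1$ it is not even admissible).
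\end{proof}

\section{The minimal projectors}

By Theorem \ref{major}, the balanced sum of models has the least $\|dP\|$ in every nonempty sector. For $r\ge1$ the nonempty sectors are those with $m\ge r$, that is $q\ge-rN$. The balanced sum $P_{r,q}$ then consists of $r$ monopoles with charges $\lfloor q/r\rfloor$ or $\lceil q/r\rceil$ adding up to $q$.

\begin{theorem}\label{minimal}
Let $P$ be admissible, with rank $r\ge1$ and charge $q$, and let $n$ be $q/r$ rounded away from zero. Then
\begin{equation}
\|dP\|\ \ge\ \|dP_{r,q}\|=\|dP_n\| , \label{lipmin}
\end{equation}
with the value given by (\ref{lip}). If $\|dP_n\|^2<M^2/12$, then also
\begin{equation}
Y(P)\ \ge\ Y(P_{r,q}). \label{ymin}
\end{equation}
Suppose that $q=rn$. If $n\ge-M/2$, equality in either bound forces $P$ to be conjugate to $P_n^{\oplus r}\oplus0$ by a constant unitary. If $n<-M/2$, there are other minimizers.
\end{theorem}

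The condition for (\ref{ymin}) holds whenever $N\ge10$ and $n\ge9-N$. Indeed, then $\|dP_n\|^2<N<M^2/12$ for $n\ge0$, while $\ve_n<1/11$ for $n<0$.

\begin{proof}
Eq. (\ref{lipmin}) is (\ref{maj}) with $l=1$. For (\ref{ymin}), define $v<\frac12$ by $h(v)=1/12$. Let $f$ equal $h^2$ on $[0,v]$ and continue along the tangent line on $[v,\frac12]$. Since $(h^2)''=2-12h$, the function $f$ is increasing and convex, and strictly convex on $[0,v]$. Moreover
\begin{equation}
f(\tfrac12)=h(v)-3h(v)^2=\tfrac1{16}=h(\tfrac12)^2 .
\end{equation}
On $[v,\frac12]$ the difference $h^2-f$ starts with zero value and slope, is convex and then concave, and ends at zero. So $f\le h^2$. The inequalities (\ref{maj}) imply $\sum f(u_i(P))\ge\sum f(u_i(P_{r,q}))$ for any increasing convex $f$ \cite{bhatia}. All $u_i(P_{r,q})$ are below $v$, and (\ref{ymin}) follows from (\ref{spec}).

Now let $q=rn$, and assume equality in one of the bounds. Take first $n\ge0$. Then $\dim K=r\ell$, and (\ref{sumrule}) reads
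\begin{equation}
\Tr_KU=\ve_n\dim K+\Tr_{K^\perp}U .
\end{equation}
If $u_1=\ve_n$, this forces $U=\ve_n$ on $K$ and $U=0$ on $K^\perp$. Equality in (\ref{ymin}) forces the same, because $f$ lies strictly above its tangent at $\ve_n$ away from that point, and $f(u)>0$ for $u>0$. For $n<0$ exchange $K$ and $K^\perp$. In all cases $T$ has the same eigenvalues as for $P_n$.

Put $J=(N+n)/2$ and $Z_a=X_a/\kappa$, with $\kappa$ as for $P_n$. We have shown that $(\sigma\cdot Z-J)(\sigma\cdot Z+J+1)=0$. The coefficients of $1$ and of $\sigma_c$ give
\begin{equation}
Z_aZ_a=J(J+1),\qquad [Z_a,Z_b]=i\epsilon_{abc}Z_c .
\end{equation}
So $W\cong\cF_{N+n}\otimes\C^r$, and its inclusion $\iota$ into $\cF_N\otimes\C^k$ satisfies
\begin{equation}
\iota^\dagger\iota=1,\qquad \iota^\dagger L_a\iota=\kappa J_a . \label{iota}
\end{equation}
By (\ref{casimir}), the mean Casimir on $\iota$ is that of spin $|n|/2$, the lowest spin available. Each entry of $\iota$ is therefore a linear combination of the components of $\psi_n$. In other words $\iota=V(\psi_n\otimes1_r)$ for a constant linear map $V:\C^{|n|+1}\otimes\C^r\to\C^k$.

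For such a map, (\ref{iota}) holds exactly when each of the $r^2$ blocks of $V^\dagger V-1$ lies in the kernel of
\begin{equation}
\Psi:\ H\ \longmapsto\ \big(\psi_n^\dagger H\psi_n,\ \psi_n^\dagger L_aH\psi_n\big),\qquad H\in\operatorname{End}\C^{|n|+1}.
\end{equation}
This map is equivariant, and its domain contains each spin $l=0,\dots,|n|$ once. It suffices to test the highest weight vectors $H_l$. Put $t=|n|-l$. Up to a nonzero factor, $\psi_n^\dagger H_l\psi_n$ is the normal (for $n\ge0$) or antinormal (for $n<0$) ordering of $(a_0^\dagger a_1)^l\hat N^t$, namely
\begin{equation}
(a_0^\dagger)^l\,\hat N(\hat N-1)\cdots(\hat N-t+1)\,a_1^l
\quad\mbox{or}\quad
a_1^l\,(\hat N+2)\cdots(\hat N+t+1)\,(a_0^\dagger)^l .
\end{equation}
On $\cF_{N+n}$ these are nonzero multiples of $(a_0^\dagger a_1)^l$, which is nonzero for $l\le N+n$. The value $l=N+n+1$ can occur only for $n<0$. In that case $\psi_n^\dagger L_-H_l\psi_n$ is in the same way a nonzero multiple of $a_1^la_0\,a_1^\dagger(a_0^\dagger)^l$, which does not annihilate the state $(a_1^\dagger)^{l-1}|0\rangle$. For $l\ge N+n+2$ the image vanishes, since operators on $\cF_{N+n}$ have spin at most $N+n<l-1$.

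Thus $\Psi$ is injective exactly when $|n|\le N+n+1$, that is $n\ge-M/2$. In that case $V$ is an isometry, which is the uniqueness claimed. Otherwise take a small Hermitian $H\ne0$ in the kernel and $V=(1+H)^{1/2}\otimes1_r$. Then (\ref{iota}) holds, so $\iota\iota^\dagger$ is a minimizer. Its partial trace over $\cF_N$ is a fixed multiple of $VV^\dagger$, whose spectrum differs from that for $H=0$. It is therefore not conjugate to $P_n^{\oplus r}$ by a constant unitary.
\end{proof}

In particular, for $n\ge-M/2$ both the form of Valtancoli's projector and its matrix size $|n|+1$ are singled out by a variational principle.

\section{Chern class and energy at finite $N$}

By (\ref{cPn}), the curvature integral is in general not an integer even for the monopoles. It is the first term of a series whose sum is one.

\begin{theorem}\label{chern}
For every admissible projector,
\begin{equation}
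q=\sum_{l\ge1}\frac{(-1)^{l-1}}{2M^{2l-1}}\binom{2l}{l}\Tr\Gamma F^l
=c(P)-\frac3{M^3}\Tr\Gamma F^2+\cdots \label{series}
\end{equation}
and $|c(P)-q|\le8E(P)^2/M$. Every projector with $E(P)<M/4$ is admissible. Writing then $E(P)=\nu(1-\nu/M)$ with $0\le\nu<M/2$, we have
\begin{equation}
|q|\le\nu,\qquad |c(P)-q|\le\frac{\nu^2}{M}\Big(3-\frac{2\nu}M\Big), \label{sharp}
\end{equation}
with equality in both for the caps $C_n$, $n<M/2$.
\end{theorem}

\begin{proof}
Put $G=2T-1=P\Gamma P$, so that $1-4h(T)=G^2>0$. We use (\ref{FT}) and the expansion $\sum_{l\ge1}\binom{2l}{l}x^l=(1-4x)^{-1/2}-1$ for $0\le x<\frac14$. The series then sums to
\begin{equation}
\frac M2\Tr\,(G-\operatorname{sgn}G)=\frac M2\Big(\frac{2m}M-2r\Big)=q .
\end{equation}
Its first term is $c(P)=M\sum_i\pm h(u_i)(1-2u_i)$, with the plus sign on $K$ and the minus sign on $K^\perp$. Comparing with (\ref{sumrule}), we find
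\begin{equation}
q-c(P)=M\sum_i\pm\, g(u_i),\qquad g(u)=u^2(3-2u).
\end{equation}
On $[0,\frac12]$ we have $g\le8h^2$, so $|q-c|\le8M(\sum h(u_i))^2=8E^2/M$.

If $E<M/4$, then $h(u_i)\le E/M=h(\nu/M)$, so $u_i\le\nu/M<\frac12$. The ratios $u/h(u)=1/(1-u)$ and $g(u)/h(u)=2u+u/(1-u)$ are increasing, and $\sum h(u_i)=h(\nu/M)$. Hence $\sum u_i\le\nu/M$ and $\sum g(u_i)\le g(\nu/M)$, which gives (\ref{sharp}). Equality for the caps is (\ref{cap}).
\end{proof}

So along \emph{any} sequence of projectors with $E=o(\sqrt N)$, even with unbounded $k$, we have $c-q\to0$. The integer $q$ is the residue of $m$ modulo $N+1$ that is nearest to zero. The rate is optimal: for $0<a<\frac13$ and $n=\lfloor\sqrt{aM}\rfloor$, eq. (\ref{cap}) gives $E(C_n)\le\sqrt{aM}$ and $c(C_n)-n\to-3a$.

The first inequality in (\ref{sharp}) is a Bogomolny bound. It has a form that needs no admissibility.

\begin{theorem}\label{bogo}
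Let $P$ be any projector, and let $n\in\{0,\dots,N\}$ be the residue of $m$ modulo $M$. Then
\begin{equation}
E(P)\ \ge\ n\Big(1-\frac nM\Big).
\end{equation}
For $n=0$, equality holds exactly for the constant projectors. For $n\neq0$, it holds exactly when $P$ is, up to a rotation and a constant unitary, the direct sum of $C_n$ and a constant projector.
\end{theorem}

\begin{proof}
Let $\phi$ be the extension of $h$ from $[0,1]$ with period one. For $x,y\in(0,1)$, the difference $\phi(x)+\phi(y)-\phi(x+y)$ equals $2xy$ if $x+y\le1$, and $2(1-x)(1-y)$ otherwise. So $\phi$ is subadditive, and strictly so on two nonintegers. By (\ref{FT}) and (\ref{partial}),
\begin{equation}
E=M\Tr\phi(T)\ \ge\ M\phi(\Tr T)=Mh(n/M).
\end{equation}
Equality holds exactly when $T$ has at most one eigenvalue in $(0,1)$, that is, when $B$ has rank at most one.

If $B=0$, then $P$ commutes with all $L_a$ and is constant. Otherwise $B=|x\rangle\langle y|$, where $x$ and $y$ have spinor components $x_0,x_1$ and $y_0,y_1$. The spinor trace of $B$ vanishes:
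\begin{equation}
|x_0\rangle\langle y_0|+|x_1\rangle\langle y_1|=0 .
\end{equation}
Since $x\ne0$, the vectors $y_0,y_1$ are linearly dependent. After a rotation of $P$ we may take $y_0=0$, and then $x_1=0$. Only the upper right spinor entry $(1-P)L_-P$ of $B$ survives, so $W$ is invariant under $L_3$ and $L_+$. Hence
\begin{equation}
W=\bigoplus_{\mu=-j}^j|\mu\rangle\otimes W_\mu,\qquad W_{-j}\subset\dots\subset W_j\subset\C^k .
\end{equation}
The rank of $(1-P)L_-P$ is $\dim W_j-\dim W_{-j}$, and it equals one. So $P$ is the sum of a cap and the constant projector onto $W_{-j}$. The converse follows from (\ref{cap}).
\end{proof}

Since $q\equiv m$ modulo $M$, this gives $E\ge|q|(1-|q|/M)$ for admissible projectors with $|q|\le M$.

\section{Classical limit and Chern class}

Let $\int$ be the area integral on $S^2$ of total mass one, $\mathcal L_a=-i\epsilon_{abc}x_b\partial_c$ and $\gamma=\sigma\cdot x$. For a map $p$ in the Sobolev space $H^1$, with values in the $k\times k$ projectors, put $dp=\sigma_a\mathcal L_ap$ and
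\begin{equation}
E(p)=-\int\tr(p\,dp\,dp)=\int\tr|\nabla p|^2,\qquad c(p)=\int\tr(\gamma\,p\,dp\,dp).
\end{equation}
For smooth $p$, the number $c(p)$ is the first Chern number, with the orientation in which $\frac12(1+\sigma\cdot x)$ has charge one.

We compare matrices and functions through the coherent states $|x\rangle$, using the symbol and Toeplitz maps
\begin{equation}
S_N(A)(x)=\langle x|A|x\rangle,\qquad Q_N(f)=M\int|x\rangle\langle x|\otimes f(x).
\end{equation}
Put $\|A\|_2^2=M^{-1}\Tr A^\dagger A$ and $\|f\|_2^2=\int\tr f^\dagger f$. We use the following standard facts \cite{berezin,bms}. The two maps are adjoint to each other, preserve the unit, the Hermitian conjugation and the normalized trace, intertwine $[L_a,\cdot\,]$ with $\mathcal L_a$, and contract both $\|\cdot\|$ and $\|\cdot\|_2$. For continuous $f,g$ one has $\|Q_N(f)Q_N(g)-Q_N(fg)\|\to0$, and $S_NQ_Nf\to f$ uniformly. Also $Q_N(x_a)=L_a/(j+1)$, so $\|\Gamma-Q_N(\gamma)\|\to0$. Finally, $Q_NS_N$ acts on matrices of spin $l$ as multiplication by
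\begin{equation}
\beta_l=\prod_{i=1}^l\frac{M-i}{M+i},\qquad 0\le1-\beta_l\le\frac{l(l+1)}{M}. \label{beta}
\end{equation}

\begin{theorem}\label{limit}
Fix $k$, and let $P^{(N)}$ be projectors with bounded energy as $N\to\infty$. Along a subsequence, their rank $r$ and charge $q$ are constant, $c(P^{(N)})=q+O(1/N)$, and $S_N(P^{(N)})$ converges in $L^2$ to an $H^1$ projector $p$ of rank $r$, with
\begin{equation}
\liminf E(P^{(N)})\ \ge\ E(p)+|q-c(p)| . \label{gamma}
\end{equation}
Conversely, let $p$ be an $H^1$ projector of rank $0<r<k$, and let $q$ be any integer. For large $N$ there are $P^{(N)}$ in the sector $(r,q)$ with $S_N(P^{(N)})\to p$ in $L^2$ and $E(P^{(N)})\to E(p)+|q-c(p)|$.
\end{theorem}

\begin{proof}
By Theorem \ref{chern}, the projectors are admissible for large $N$, their charges are bounded, and $c-q=O(1/N)$. The ranks $(m-q)/M$ are bounded as well. The symbols are bounded in $H^1$ and in $L^\infty$. So along a subsequence $r$ and $q$ are constant, and the symbols converge to some $p$, strongly in $L^2$ and weakly in $H^1$. By (\ref{beta}) we have $\|P-Q_NS_NP\|_2^2\le E(P)/M$, and therefore
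\begin{equation}
\|P^{(N)}-Q_N(p)\|_2\to0 . \label{strong}
\end{equation}

Write $A_N\rightharpoonup f$ if $\|A_N\|_2$ is bounded and $S_N(A_N)\to f$ weakly in $L^2$. In this case $\|f\|_2\le\liminf\|A_N\|_2$. We need a product rule: if moreover $\|D_N\|$ is bounded and $\|D_N-Q_N(w)\|_2\to0$ for a bounded $w$, then $A_ND_N\rightharpoonup fw$. Indeed, for continuous $g$ and $w'$,
\begin{equation}
\|D_NQ_N(g)-Q_N(w'g)\|_2\le\|g\|\,\|w-w'\|_2+o(1),
\end{equation}
while $M^{-1}\Tr A_NQ_N(w'g)\to\int\tr fw'g$. Letting $w'\to w$ in $L^2$ gives $M^{-1}\Tr A_ND_NQ_N(g)\to\int\tr fwg$, as required.

By (\ref{strong}) the rule applies to $P^{(N)}=P^{(N)}P^{(N)}$, and gives $p^2=p$. The function $\tr p$ is integer valued and in $H^1$, hence constant, and it equals $\lim m/M=r$. Next, $dP^{(N)}\rightharpoonup dp$, and two applications of the rule give
\begin{equation}
dP^{(N)}\,P^{(N)}\,\frac{1\pm\Gamma}2\ \rightharpoonup\ dp\;p\;\frac{1\pm\gamma}2 .
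\end{equation}
On both sides the squared norm $\|\cdot\|_2^2$ is $\frac12(E\mp c)$. Hence $\liminf E(P^{(N)})\mp q\ge E(p)\mp c(p)$, which is (\ref{gamma}).

For the converse, take first $p$ smooth and $q=c(p)$. The spectrum of $Q_N(p)$ concentrates at $0$ and $1$, so for large $N$ we can define
\begin{equation}
P^{(N)}=\frac1{2\pi i}\oint_{|\zeta-1|=1/2}(\zeta-Q_N(p))^{-1}d\zeta .
\end{equation}
The resolvent differs from $Q_N((\zeta-p)^{-1})$ by $o(1)$ in norm, uniformly on the contour. Its commutator with $L_a$ is $Q_N(\mathcal L_ap)$ placed between two resolvents. It follows that $P^{(N)}-Q_N(p)$ and $[L_a,P^{(N)}]-Q_N(\mathcal L_ap)$ tend to zero in norm. So the symbols, $E$ and $c$ converge to their classical values, and by Theorem \ref{chern} the sector is $(r,c(p))$ for large $N$.

By a diagonal argument, it remains to approximate a general $p$ in $L^2$ by smooth projectors of Chern number $q$ whose energy tends to $E(p)+|q-c(p)|$. This is the classical insertion of a bubble \cite{bc}. Smooth maps from a surface into a compact manifold are dense in $H^1$ \cite{su}, and $E$ and $c$ are continuous on $H^1$ projectors. So we may assume that $p$ is smooth. We may also assume that it equals a constant $p_0$ near one point. For this, compose it with a smooth map of uniformly bounded derivative that collapses a disc of radius $\delta$ and is the identity outside radius $2\delta$. The energy changes by $O(\delta^2)$.

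Since $0<r<k$, rotating one vector in the range of $p_0$ towards one in its kernel traces out a projective line of projectors through $p_0$. The maps $z^l$ and $\bar z^l$ into this line have energy $l$ and Chern numbers $\pm l$. Choose the one with Chern number $q-c(p)$, arranged to take the value $p_0$ at infinity, and make it constant near infinity as above. A dilation, which preserves the energy, shrinks its nonconstant part into an arbitrarily small disc on which $p=p_0$. Pasting it there gives the required approximation.
\end{proof}

In particular, if no energy is lost in the limit, the finite $N$ integer $q$ is the Chern number of the limiting bundle. Each unit of difference between the two costs one unit of energy.

\section{Conclusion}

The classical integrality of the fuzzy Chern number does not depend on the symmetry of the monopoles. It holds for all projectors of energy $o(\sqrt N)$, and the limiting integer is already present at finite $N$, as the sum of the curvature series (\ref{series}) and, for $\|dP\|^2<N$, as the degree of a holomorphic bundle. The monopole projectors are the ones with the least Lipschitz constant, while the Bogomolny bound is saturated by concentrating the charge in a cap.

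Our minima are taken over connections that come from projectors, and not over all matrix gauge fields. We have not determined whether each sector is connected once zero blocks may be added, nor classified the minimizers when $r$ does not divide $q$. It would also be interesting to find similar sharp statements on fuzzy $\C P^2$, where the pair of maps $A_0,A_1$ becomes a triple and Kronecker's classification is no longer available.

\end{document}
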